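\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\numberwithin{equation}{section}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Homoclinic tangencies of higher order]{Antimonotonicity in every direction and a Newhouse theorem for homoclinic tangencies of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 37C29, 37G25; Secondary: 37D05, 37E30}

\keywords{Homoclinic tangency of higher order, contact-making and contact-breaking tangencies, Newhouse region, H\'enon family}

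\begin{abstract}
We study a fixed $k$-parameter family of surface diffeomorphisms, $k\geq 2$, which unfolds generically a homoclinic tangency of order $k$.
Nothing is assumed about the eigenvalues of the saddle.
We find an open set, accumulating on the initial parameter, in which every regular curve exhibits persistent contact-making and contact-breaking tangencies, and in which generically unfolding tangencies of order $k$ are dense.
Conversely, antimonotonicity in every direction forces tangencies of order $k$.
For the real H\'enon family, these conclusions hold with $k=2$ near every generically unfolding quadratic homoclinic tangency.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Periodic orbits of the logistic family are created as the parameter grows and are never annihilated \cite{MT}.
Surface diffeomorphisms behave differently.
Kan, Ko\c{c}ak and Yorke \cite{KKY} found both contact-making and contact-breaking tangencies in one-parameter unfoldings of a quadratic tangency of a dissipative saddle.
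Kiriki and Soma \cite{KS1} considered two-parameter unfoldings of a cubic tangency of a dissipative and smoothly linearizable saddle.
They obtained an open set of parameters through each point of which passes \emph{some} curve with persistent tangencies of both kinds.
The linearizability was removed in \cite{KS2}.

The persistence goes back to Newhouse \cite{N}; see also \cite{R,PT}, and Duarte \cite{Du2} for area-preserving families.
Near a generically unfolding quadratic tangency there are open sets of parameters in which quadratic tangencies are dense.
As for higher orders, Gonchenko, Shilnikov and Turaev \cite{GST1,GST2} showed that tangencies of every order are dense in the Newhouse domain of the space of diffeomorphisms.
Mints and Turaev \cite{MiT} have recently extended this to all dimensions and to dense sets of families.
These density theorems are proved by perturbing the map or the family, so they do not apply to a family given in advance.

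In this paper the family is never perturbed.
Our first theorem is the following.

\begin{mtheorem}\label{main_a}
Let $\{\varphi_\mu\}$ be a $C^\infty$ family of surface diffeomorphisms with $k\geq 2$ parameters.
Suppose that a saddle periodic orbit $p$ of $\varphi_0$ has a homoclinic tangency of order $k$ which unfolds generically.
Then there is an open set $\mathcal O$ of parameters with $0\in\Cl(\mathcal O)$ and the following properties.
\begin{enumerate}[\rm (i)]
\item For every regular curve $c$ in $\mathcal O$, the family $\{\varphi_{c(t)}\}$ exhibits persistent contact-making and contact-breaking tangencies.
\item The parameters at which the continuation of $p$ has a generically unfolding homoclinic tangency of order $k$ are dense in $\mathcal O$.
\end{enumerate}
\end{mtheorem}

Here a quadratic tangency has order $1$ and a cubic one has order $2$.
Property (i) concerns tangencies between leaves of basic sets homoclinically related to $p$.
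It says that, for \emph{every} $t$, one such tangency creates two transverse intersections as $t$ increases and another annihilates two, both with non-zero speed.
Subsection \ref{tangency} contains the precise definitions.

\begin{remark}
The saddle may be dissipative, area-expanding or neutral, and it may be resonant.
In particular, area-preserving families are included.
For $k=2$, under the hypotheses of \cite{KS1}, Theorems A and B of that paper apply at each of the parameters in (ii) near $0$.
Hence, near $0$, the open set of \cite{KS1} with cubically related tangencies can be taken dense in $\mathcal O$.
Likewise, the parameters with cubic polynomial-like strange attractors have positive measure in every non-empty open subset of $\mathcal O$ near $0$.
\end{remark}

The hypothesis of Theorem \ref{main_a} is also necessary, up to closure.
Consider any family with $d$ parameters and a continuation $p$ of saddle orbits.
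We use the following three sets, in which all tangencies are between leaves of basic sets homoclinically related to $p$.
\begin{itemize}
\item $\mathcal T_k$ is the set of parameters at which $p$ itself has a generically unfolding homoclinic tangency of order $k$.
\item $\mathcal N_k$ is the interior of the set of parameters with $k$ independent quadratic tangencies.
\item $\mathcal O$ is the interior of the set of parameters at which, for every non-zero $v\in\mathbb R^d$, some quadratic tangency is contact-making with non-zero speed in the direction $v$.
\end{itemize}

\begin{mtheorem}\label{main_b}
For every $C^\infty$ family with $d$ parameters and every saddle $p$,
$$\Cl(\mathcal T_k)=\Cl(\mathcal N_k)\qquad(1\leq k\leq d).$$
If $d\geq 2$, then moreover $\Cl(\mathcal T_d)=\Cl(\mathcal O)$.
\end{mtheorem}

For $k=1$, the first equality is the Newhouse theorem, here with no condition on the Jacobian.
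We do not claim the last equality for $d=1$, where \cite{KKY} treats dissipative saddles, and we do not know whether $\mathcal O$ has a connected component accumulating on the initial parameter.

Our last theorem concerns the real H\'enon family
\begin{equation}\label{henon}
H_{a,B}(z,y)=(y,\ a+y^2-Bz).
\end{equation}
Kiriki and Soma \cite{KS2} proved that it has generically unfolding cubic tangencies at some parameters arbitrarily near $(-2,0)$.
In fact, they are dense in its Newhouse region $\mathcal N_1$.

\begin{mtheorem}\label{main_c}
Suppose that $B_0\neq0$ and that a saddle of $H_{a_0,B_0}$ has a quadratic homoclinic tangency which unfolds generically in the two-parameter family $\{H_{a,B}\}$.
Then the conclusions of Theorem \ref{main_a} hold with $k=2$ and with $(a_0,B_0)$ in place of $0$.
\end{mtheorem}

The proofs have three steps.
We break a tangency of order $k$ into $k$ independent quadratic ones, make all of these persistent, and then combine them two at a time.
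Several ingredients come from earlier work.
The mechanism which raises the order (Lemma \ref{raise}) is that of \cite[Lemma 5]{GST2}, and its generic unfolding was checked in the cubic case in \cite{KS2}.
For a dissipative saddle, the reversal of sign in Lemma \ref{combine} is a two-parameter relative of the Bubble Lemma of \cite{KKY}.
Section \ref{S_thick} follows the scheme of \cite{N,PT} and relies on \cite{Du2} for neutral saddles.
The modulus used in Section \ref{S_henon} goes back to Gavrilov and Shilnikov \cite{GS}; see also \cite{GST1}.
Dujardin \cite{Dj} uses it to produce bifurcations of complex H\'enon maps.

\section{Initial settings}

\subsection{Tangencies and their conormals}\label{tangency}
Throughout, $\mu$ ranges over an open subset of $\mathbb R^d$, on which the saddle orbit $p$ has a continuation.
A \emph{horseshoe} is an infinite, totally disconnected, transitive and locally maximal hyperbolic set.
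The \emph{class} of $p$ at $\mu$ consists of $p$ and of all saddle orbits and horseshoes homoclinically related to it.
The class is \emph{non-trivial} if it contains a horseshoe.
A stable \emph{leaf} is a compact arc in $W^s(z)$, where $z$ is a point of a member of the class, and unstable leaves are defined similarly.
A saddle is \emph{two-sided} if each of its four local separatrices contains a transverse homoclinic point.
We use the following standard facts; see \cite{HPS,PT}.
\begin{enumerate}[\rm (H1)]
\item Finitely many members of a non-trivial class lie in a single horseshoe of the class.
\item The continuation of the local leaf through a point $z$ of a horseshoe is $C^\infty$ jointly with the parameter, and depends continuously on $z$ in this topology.
\item All but finitely many periodic orbits of a horseshoe are two-sided.
\end{enumerate}
The word \emph{smooth} means $C^r$ with $r$ as large as needed.
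Convergence of functions and of leaves is smooth convergence on compact sets, parameters included, and $o(1)$ denotes a function tending to zero in this sense.

Suppose that a stable and an unstable leaf meet at $\mu=\mu_0$.
Parametrize the continuation of one of them by $\gamma_\mu(s)$, with the intersection at $s=0$, and let $S_\mu=0$ be a regular equation of the other.
We call $G(s,\mu)=S_\mu(\gamma_\mu(s))$ a \emph{splitting function}.
The intersection is a \emph{tangency of order $k\geq1$} if $G(\cdot,\mu_0)$ has a zero of multiplicity exactly $k+1$ at $0$.
It \emph{unfolds generically}, or is \emph{generic}, if the covectors
$$d_\mu\partial_s^iG(0,\mu_0)\qquad(0\leq i<k)$$
are linearly independent.
For $k=d=2$, this is the condition of \cite{KS1}.
Several tangencies are \emph{independent} if all their covectors together are linearly independent.
By the implicit function theorem, independent tangencies continue along a submanifold whose codimension is the sum of their orders.
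For the same reason, they reappear at a nearby parameter after a small change of the splitting functions.

For a generic quadratic tangency, let $\Delta(\mu)$ be the critical value of $G(\cdot,\mu)$ multiplied by $-\sgn G_{ss}$.
The leaves have two transverse intersections near the tangency when $\Delta>0$, and none when $\Delta<0$.
Any positive multiple $\ell$ of $d\Delta(\mu_0)$ is called a \emph{conormal}.
The tangency is \emph{contact-making} with non-zero speed in a direction $v$ if $\ell(v)>0$, and \emph{contact-breaking} if $\ell(v)<0$.

An area element $\omega$ at the point of tangency singles out one conormal.
Choose $\gamma$ and $S$ so that $|dS(\cdot)|=|\omega(\gamma',\cdot)|$ at this point, and put
\begin{equation}\label{normalized}
\hat\ell=-\,d_\mu G\big/\sqrt[3]{G_{ss}},
\end{equation}
with the real cube root.
Multiplying $\gamma'$ by $\kappa$ multiplies $d_\mu G$ by $\pm\kappa$ and $G_{ss}$ by $\pm\kappa^3$.
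Hence this \emph{normalized conormal} depends only on $\omega$.

\subsection{Local maps near saddles}\label{local}
Let $O$ be a point of a saddle orbit $p'$.
Let $T_0$ be an iterate of $\varphi_\mu$ which fixes $O$ and has eigenvalues $0<\lambda<1<\sigma$ there.
The saddle is \emph{neutral} if $\lambda\sigma=1$.
By \cite[(2.7)]{GST2}, which requires no non-resonance condition, there are smooth $\mu$-dependent coordinates near $O$ with the following properties.
The $x$-axis is $W^s_\loc(O)$ and the $y$-axis is $W^u_\loc(O)$.
For orbits which stay in the chart, $T_0^n(x,y)=(x_n,y_n)$ is equivalent to
\begin{equation}\label{cross}
x_n=\lambda^n\bigl(x+\xi_n(x,y_n,\mu)\bigr),\qquad
y=\sigma^{-n}\bigl(y_n+\eta_n(x,y_n,\mu)\bigr),
\end{equation}
where $\xi_n,\eta_n=o(1)$.
Thus $(x,y_n)$ are coordinates on the domain of $T_0^n$, which we call the $n$-th \emph{strip}, and $\det DT_0^n=(\lambda\sigma)^n(1+o(1))$.

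Suppose that $W^s(p')$ crosses the $y$-axis transversely at $y_1\neq0$, and that $W^u(p')$ crosses the $x$-axis transversely at $x_1\neq0$.
By (\ref{cross}), these manifolds contain respectively graphs
\begin{equation}\label{graphs}
y=\sigma^{-n}(y_1+o(1))\quad\text{and}\quad x=\lambda^n(x_1+o(1)).
\end{equation}
If $p'$ is two-sided, the signs of $x_1$ and $y_1$ are at our disposal.

We will often rescale a parameter window of diameter $O(\kappa^n)$, $\kappa<1$, to unit size.
On such a window, $\lambda^n$ and $\sigma^n$ are constant up to factors $1+o(1)$.

\subsection{Transfer of tangencies}

\begin{lemma}\label{transfer}
Let $O$ be a point of a saddle $p'$ in the class.
\begin{enumerate}[\rm (i)]
\item Every stable (resp.\ unstable) leaf is a limit of arcs in $W^s(p')$ (resp.\ $W^u(p')$).
\item Suppose that the class contains a saddle $p^-$ with negative unstable multiplier, and co-orient $W^s_\loc(O)$.
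Then the stable arcs in {\rm (i)} can be chosen as backward iterates of subarcs of $W^s_\loc(O)$ which induce either co-orientation of the given leaf.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the class is non-trivial.
By (H1), a single horseshoe $\Lambda$ contains the saddles and a point $z$ such that the given stable leaf lies in an iterate of $W^s_\loc(z)$.
The points $z'\in\Lambda\cap W^s(p')$ accumulate on $z$, so (H2) gives (i).
For (ii), let the orbit of $z'$ follow $p^-$ for either $n$ or $n+1$ periods before it reaches $W^s_\loc(O)$.
The two choices give opposite co-orientations.
\end{proof}

Consequently, after an arbitrarily small change of the parameter, independent tangencies can be replaced by independent homoclinic tangencies of any given saddle in the class, with almost the same splitting functions.
We say that they are \emph{transferred} to that saddle.

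\subsection{Thick pairs and persistent tangencies}
Let $z$ be a periodic point of a horseshoe $\Lambda$.
The unstable and the stable leaves of $\Lambda$ near $z$ are indexed by dynamically defined Cantor sets $K^u(\Lambda)\subset W^s_\loc(z)$ and $K^s(\Lambda)\subset W^u_\loc(z)$.
Their Newhouse thickness $\tau$ is positive \cite[\S4.2]{PT}.
If a Cantor set is defined by an expanding map with two branches, each gap $U$ divides a cylinder into a left and a right subcylinder $L_U$, $R_U$.
The lateral thicknesses are then $\tau_L=\inf|L_U|/|U|$ and $\tau_R=\inf|R_U|/|U|$.

\begin{definition}
Two horseshoes $\Lambda,\Gamma$ form a \emph{thick pair} if $K=K^u(\Lambda)$ and $K'=K^s(\Gamma)$ satisfy one of the following conditions.
\begin{enumerate}[\rm (T1)]
\item $\tau(K)\tau(K')>1$.
\item Both sets are defined by two branches and, for suitable orientations, $\tau_L(K)\tau_R(K')>1$ and $\tau_R(K)\tau_L(K')>1$.
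\end{enumerate}
\end{definition}

By the Gap Lemma, two Cantor sets in a line which satisfy these inequalities intersect if their convex hulls overlap and neither set lies in a gap of the other.
See \cite{N,PT} for (T1) and \cite{Mo,Du1} for (T2).
Both conditions persist under smooth perturbations \cite[\S4.3]{PT}, \cite{Du1}.
For (T2) this does not depend on the preservation of area.
Indeed, by bounded distortion, finitely many gaps determine $\tau_L$ and $\tau_R$ up to a factor uniformly close to $1$.

We need two known facts about the maps (\ref{henon}).

\begin{theorem}\label{known}
\begin{enumerate}[\rm (a)]
\item {\rm (Palis--Takens \cite[\S6.2, \S6.3]{PT})}
For every $\tau_0>0$, the map $f(y)=y^2-2$ has a transitive expanding Cantor set $K\subset(-2,2)\setminus\{0\}$ with the following property.
Every diffeomorphism sufficiently $C^3$-close to $H_{-2,0}$ on $[-3,3]^2$ has a horseshoe $\Gamma$ near the graph of $f|_K$ with $\tau(K^s(\Gamma))>\tau_0$.
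\item {\rm (Duarte \cite{Du2}; see also \cite{Go} and the account in \cite{BFP})}
For some $a_*<1$, the saddle fixed point of $H_{a_*,1}$ with positive multipliers has a quadratic homoclinic tangency which unfolds generically with $a$, and it lies in a horseshoe $\Gamma$ such that $(\Gamma,\Gamma)$ satisfies {\rm (T2)}.
\end{enumerate}
\end{theorem}

The next lemma is Newhouse's criterion for persistence.

\begin{lemma}\label{persist}
Suppose that, at $\mu_0$, the class contains a thick pair $(\Lambda,\Gamma)$ and a saddle with negative unstable multiplier, and has a generic quadratic tangency.
Take a curve through $\mu_0$ transverse to $\{\Delta=0\}$.
Arbitrarily near $\mu_0$, this curve meets an open subset of $\mathbb R^d$ at each point of which two leaves, as close as we wish to the given ones, have a quadratic tangency.
\end{lemma}
\begin{proof}
By Lemma \ref{transfer}, after a small move along the curve, the tangency is between $W^u(z)$ and $W^s(z')$.
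Here $z\in\Lambda$ and $z'\in\Gamma$ are the periodic points which define $K$ and $K'$.
Extend the two laminations to foliations with $C^1$ tangent fields.
Their tangencies form a $C^1$ curve.
Neighborhoods of $z$ in $K$ and of $z'$ in $K'$ are mapped into it by $C^1$ embeddings which depend continuously on $\mu$; see \cite[Chapter 6 and Appendix 1]{PT}.
By Lemma \ref{transfer}\,(ii), we can arrange that the orientations in (T2) agree on this curve.

Take bridges, or cylinders, of $K$ and $K'$ at $z$ and $z'$.
They are at least as thick as $K$ and $K'$.
If they are small, the embeddings are almost affine on them, so their images satisfy (T1) or (T2) for all nearby parameters.
Since the tangency unfolds generically, a further small move along the given curve carries one image across the other.
Stop just after their convex hulls have begun to overlap.
The Gap Lemma then applies on a neighborhood of this parameter.
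By (H2), the resulting tangencies are quadratic and lie on leaves close to the given ones.
\end{proof}

\section{Local representations near homoclinic tangencies}

\subsection{The return map}

\begin{setting}\label{set}
Let a saddle $p'$ have a generic homoclinic tangency of order $k$ at $\mu=0$.
Scale the coordinates of Subsection \ref{local} linearly so that the orbit of tangency contains $q'=(0,1)$ and $q=(1,0)$.
Let $T_1=\varphi_\mu^N$ take $q'$ to $q$ at $\mu=0$, and put $J=\det DT_1(q')$.
Near $q'$ use the coordinate $Y=y-y_*(\mu)$, $y_*(0)=1$, with $y_*$ chosen so that the $y$-component of $T_1$ has the form
\begin{equation}\label{g}
g(x,Y,\mu)=\sum_{i<k}\nu_i(\mu)Y^i+b(Y,\mu)Y^{k+1}+h(x,Y,\mu)\,x.
\end{equation}
The values $b_0,h_0$ of $b,h$ at the origin are non-zero, and the $d\nu_i(0)$ are independent.
\end{setting}

Near $q$ we use the coordinates $(Z,y)$, where $Z=Y\circ T_1^{-1}$.
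Then $T_1$ becomes $(x,Y)\mapsto(Y,g(x,Y,\mu))$.
A point of the $n$-th strip near $q$ whose image under $T_0^n$ is near $q'$ is determined by its own $Z$ and by the $Y$ of this image.
By (\ref{cross}),
\begin{equation}\label{strip}
y=\sigma^{-n}E_n(Z,Y,\mu),\qquad x_n=\lambda^nA_n(Z,Y,\mu),
\end{equation}
where $E_n\to y_*+Y$ and $A_n\to A(Z,\mu)$.
Here $A$ is the $x$-coordinate of the point $(Z,0)$, so that $A(0,0)=1$ and $J=-h_0\,\partial_ZA(0,0)$.
In these coordinates, the return map $T_1T_0^n$ is $(Z,Y)\mapsto(Y,Y')$, where $Y'$ solves
\begin{equation}\label{Phi}
\Phi_n(Z,Y,Y',\mu):=g\bigl(\lambda^nA_n(Z,Y,\mu),Y,\mu\bigr)-\sigma^{-n}E_n(Y,Y',\mu)=0.
\end{equation}

\begin{lemma}\label{single}
Let $k=1$.
Fix a small $\mu$ with $\Delta(\mu)>0$.
Let $(0,Y^\pm)$ be the two transverse homoclinic points near $q'$, and $J^\pm$ the Jacobians of $T_1$ there.
\begin{enumerate}[\rm (i)]
\item For large $n$, the map $T_1T_0^n$ has two saddle fixed points with unstable multipliers $\sigma^n(g_Y(0,Y^\pm,\mu)+o(1))$ and Jacobians $(\lambda\sigma)^n(J^\pm+o(1))$.
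All these saddles lie in a single horseshoe of the class.
The numbers $g_Y(0,Y^\pm,\mu)$ have opposite signs.
As $\mu\to0$, they tend to $0$ and $J^\pm\to J$.
\item Suppose that $p'$ is two-sided.
On any curve through $0$ transverse to $\{\Delta=0\}$, there are such $\mu$ arbitrarily near $0$ at which $p'$ has a quadratic tangency unfolding generically along the curve.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation $\Phi_n(Y,Y,Y,\mu)=0$ converges to $g(0,Y,\mu)=0$, which has the simple roots $Y^\pm$.
The trace of the derivative of the return map is $-\partial_Y\Phi_n/\partial_{Y'}\Phi_n=\sigma^n(g_Y+o(1))$, and its determinant is $\det DT_1\det DT_0^n$.
The horseshoe is the one associated with the two transverse homoclinic orbits.
For (ii), make the parabola $y=g(0,Z,\mu)$ tangent to a stable graph (\ref{graphs}) with $b_0y_1<0$.
\end{proof}

\subsection{Breaking a tangency of order $k$}

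\begin{proposition}\label{split}
Arbitrarily near any point of $\mathcal T_k$, there is a parameter at which $p$ has $k$ independent quadratic homoclinic tangencies and a transverse homoclinic point.
\end{proposition}
\begin{proof}
We use Setting \ref{set} with $p'=p$.
Passing to the inverse maps and to a subfamily, we may assume that $\lambda\sigma\leq1$ at $\mu=0$ and that $\mu=(\nu_0,\dots,\nu_{k-1})$.
Put
$$\alpha_n=\sigma(0)^{-n},\qquad\beta_n=-h_0\lambda(0)^n,\qquad\beta=\lim\beta_n/\alpha_n\in\mathbb R.$$

Consider homoclinic orbits which pass near $q'$ one, two or three times, at heights $Y_1,Y_2,Y_3$, consecutive passages being joined by $T_0^nT_1$.
Let $\mu$ and the $Y_i$ range over exponentially small windows at the origin, rescaled to unit size, and write $g_\mu=g(0,\cdot,\mu)$.
By (\ref{g}) and (\ref{strip}), these orbits are respectively the solutions of
\begin{align}
&g_\mu(Y_1)=0,\label{one}\\
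&g_\mu(Y_1)=\alpha_n,\quad g_\mu(Y_2)=\beta_n,\label{two}\\
&g_\mu(Y_1)=\alpha_n,\quad g_\mu(Y_2)=\alpha_n+\beta_n,\quad g_\mu(Y_3)=\beta_n,\label{three}
\end{align}
where each $\alpha_n$ and each $\beta_n$ is multiplied by an omitted factor $1+o(1)$.
The equations before the $i$-th say that the $i$-th passage lies on $W^u(p)$, and those after it say that it lies on $W^s(p)$.
So, if the implicit function theorem eliminates all unknowns except $Y_i$ by means of these equations, then the $i$-th equation gives a splitting function.

We select a level $\zeta_n$ as follows.
\begin{enumerate}[\rm (a)]
\item If $k$ is even, or if $b_0<0$ and $\beta<1$, let $\zeta_n=\alpha_n$.
\item If $k$ is odd, $b_0<0$ and $\beta\geq1$, let $\zeta_n=\alpha_n+\beta_n$.
\item If $k$ is odd and $b_0>0$, let $\zeta_n=\beta_n$.
\end{enumerate}
The sign $\epsilon$ of $\zeta_n$ is constant for large $n$.
Put $\delta^{k+1}=|\zeta_n|$, $Y=\delta\bar Y$ and $\nu_i=\delta^{k+1-i}a_i$.
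Then
$$g_\mu(Y)/|\zeta_n|\longrightarrow\Pi_a(\bar Y)=b_0\bar Y^{k+1}+\sum_{i<k}a_i\bar Y^i.$$
Let $C_{k+1}$ be the Chebyshev polynomial of degree $k+1$, which has no term of degree $k$.
For suitable $a^*$ and $\rho>0$,
$$\Pi_{a^*}(\bar Y)=\tfrac12\bigl(\epsilon+\sgn(b_0)\,C_{k+1}(\rho\bar Y)\bigr).$$
This polynomial has $k$ non-degenerate critical points $c_j$, and each critical value is $0$ or $\epsilon$.
Every value in the interior of its range is taken at some non-critical point.
The range is $\mathbb R$ if $k$ is even.
For odd $k$, it is $(-\infty,1]$ if $b_0<0$, and $[\min\{0,\epsilon\},\infty)$ if $b_0>0$.

For a critical point with value $0$, we use (\ref{one}).
For one with value $\epsilon$, we use (\ref{two}) in the cases (a), (c), and (\ref{three}) in the case (b).
We place the critical point in the equation with right-hand side $\zeta_n$.
After division by $|\zeta_n|$, the other right-hand sides tend to
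$$\text{(a)}\ \ \beta,\qquad\text{(b)}\ \ \frac1{1+\beta}\ \text{ and }\ \frac\beta{1+\beta},\qquad\text{(c)}\ \ \frac1{|\beta|}.$$
These limits lie in the interior of the range, so the other unknowns can be eliminated near non-critical points.
The only exception is $\beta=0$ in (c).
There we rescale $Y_1$ by $\alpha_n^{1/(k+1)}$ instead of $\delta$.
The first equation then converges to $b_0\bar Y_1^{k+1}=1$, which has a simple root.

We have obtained $k$ splitting functions which converge, near the points $c_j$, to $\Pi_a-\Pi_{a^*}(c_j)$.
The covectors of the limits are $(1,c_j,\dots,c_j^{k-1})$, and they form a Vandermonde matrix.
Hence, for large $n$, there are $k$ independent quadratic tangencies at some $a$ near $a^*$.

Finally, if $0$ is interior to the range, then (\ref{one}) gives a transverse homoclinic point.
Otherwise we are in the case (c) with $\epsilon=1$.
Then $1$ is interior to the range, and (\ref{two}) gives such a point.
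\end{proof}

\section{Combining two tangencies}

In this section, a saddle $p'$ has two independent homoclinic tangencies at $\mu=0$, and the second one is quadratic.
Represent the first by an unstable leaf $y=u(x,\mu)$ tangent to the $x$-axis at $q_1$.
Represent the second by a stable leaf $x=v(y,\mu)$ tangent to the $y$-axis at $q_2$.
In the coordinates $(x,Y)=(x,y_n)$ of the $n$-th strip, the first leaf and the $T_0^{-n}$-image of the second have the regular equations $F_1=0$ and $F_2=0$, where
\begin{equation}\label{F}
F_1=u(x,\mu)-\sigma^{-n}(Y+\eta_n),\qquad F_2=v(Y,\mu)-\lambda^n(x+\xi_n).
\end{equation}

\subsection{Raising the order}

\begin{lemma}\label{raise}
If the first tangency has order $j$, then $p'$ has a generic homoclinic tangency of order $j+1$ at parameters arbitrarily near $0$.
\end{lemma}
\begin{proof}
We may assume that $d=j+1$.
Since $F_1\to u$ and $F_2\to v$, the equations $\partial_x^jF_1=\partial_YF_2=0$ determine a point depending smoothly on $\mu$.
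Move the origin to this point, and call the new coordinates $(X,Y)$.
Taylor's formula gives
\begin{align*}
F_1&=\sum_{i<j}\nu_iX^i+b_n(X,\mu)X^{j+1}-\sigma^{-n}Y(1+o(1)),\\
F_2&=\nu_j+d_n(Y,\mu)Y^2-\lambda^nX(1+o(1)).
\end{align*}
The functions $b_n,d_n$ converge, and their limits have non-zero values $b_0,d_0$ at the origin.
By independence, the maps $\mu\mapsto(\nu_0,\dots,\nu_j)$ converge to a local diffeomorphism.
Hence they vanish at some $\mu_n\to0$.
Define the exponentially small numbers $\delta_1,\delta_2>0$ by
$$\delta_1^{j+1}=\sigma(\mu_n)^{-n}\delta_2,\qquad\delta_2^2=\lambda(\mu_n)^n\delta_1.$$
Put $X=\delta_1\bar X$, $Y=\delta_2\bar Y$, $\nu_i=\delta_1^{j+1-i}a_i$ for $i<j$, and $\nu_j=\delta_2^2a_j$.
The two leaves then converge to
$$\bar Y=\Pi_a(\bar X):=b_0\bar X^{j+1}+\sum_{i<j}a_i\bar X^i,\qquad\bar X=a_j+d_0\bar Y^2.$$
It suffices to find a generic tangency of order $j+1$ between these curves.

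A branch of the second curve is $\bar Y=\phi(\bar X-a_j)$ with $\phi(s)=\pm\sqrt{s/d_0}$.
Choose the sign and $s_0$ so that $\phi^{(j+1)}(s_0)=(j+1)!\,b_0$.
Let $Q$ be the Taylor polynomial of $\phi$ of degree $j+1$ at $s_0$.
Choose $a_j$ so that $Q(\bar X-a_j)$ has no term in $\bar X^j$, and the other $a_i$ so that $\Pi_a(\bar X)=Q(\bar X-a_j)$.
Since $\phi^{(j+2)}(s_0)\neq0$, the splitting function $\Pi_a(\bar X)-\phi(\bar X-a_j)$ has a zero of multiplicity exactly $j+2$.
Its derivatives with respect to the $a_i$ are $1,\bar X,\dots,\bar X^{j-1}$ and $\phi'$.
Their $j$-jets at this zero are independent because $\phi^{(j+1)}(s_0)\neq0$.
\end{proof}

\subsection{Turning the conormal}

\begin{lemma}\label{combine}
Let both tangencies be quadratic, and let $\hat\ell_1,\hat\ell_2$ be their conormals at $q_1,q_2$, normalized by $|dx\wedge dy|$.
Suppose that $\lambda\sigma<1$, and put $\epsilon=0$; or that $\lambda\sigma=1$ for all small $\mu$, and put $\epsilon=1$.
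Let $t\neq0$ and $1+\epsilon t^3\neq0$.
Then, at parameters $\mu_n\to0$, there are generic quadratic homoclinic tangencies of $p'$ on the leaf $y=u(x,\mu_n)$ which tend to $q_1$.
Their conormals, normalized by $|dx\wedge dy|$, converge to
\begin{equation}\label{rule}
\frac{\hat\ell_1+t\hat\ell_2}{\sqrt[3]{1+\epsilon t^3}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $u'',v''$ be the second derivatives at the two tangencies.
Put $s=-t\sqrt[3]{u''/v''}$ and $F=F_1-sF_2$.
The system
$$F_1=F_2=\partial_xF=\partial_YF=0$$
in $(x,Y,\mu)$ converges to a system equivalent to $u=v=u_x=v_y=0$.
The latter is a submersion at the given solution, by independence.
So the former has solutions converging to the given one, and at each of them the two leaves are tangent.

As a splitting function $G$, take the restriction of $F_1$, or equivalently of $F$, to $\{F_2=0\}$.
Since $dx\wedge dy=\sigma^{-n}(1+o(1))\,dx\wedge dY$, the velocity required in (\ref{normalized}) is, up to a factor $1+o(1)$,
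$$w=\sigma^n(\partial_YF_1,-\partial_xF_1)=\sigma^n(\partial_YF_1,-s\,\partial_xF_2)=\bigl(-1+o(1),\ (\lambda\sigma)^n(s+o(1))\bigr).$$
The gradient of $F$ in $(x,Y)$ vanishes at the tangency, and its Hessian tends to $\operatorname{diag}(u'',-sv'')$.
Therefore the second derivative of $G$ has the same limit as $D^2F(w,w)$, namely
$$u''-\epsilon s^3v''=u''(1+\epsilon t^3).$$
For the same reason,
$$-d_\mu G=-d_\mu F\longrightarrow-d_\mu u+s\,d_\mu v=\sqrt[3]{u''}\,(\hat\ell_1+t\hat\ell_2).$$
Both limits are non-zero, and (\ref{rule}) follows from (\ref{normalized}).
\end{proof}

\section{Thick pairs near quadratic tangencies}\label{S_thick}

This section treats one-parameter families and arbitrary saddles.

\begin{proposition}\label{thick}
Let $\{\varphi_t\}$ be a one-parameter family.
Suppose that, at $t=0$, the class is non-trivial and has a generic quadratic tangency.
Then, at some $t$ arbitrarily near $0$, the class has a generic quadratic tangency and contains both a thick pair and a saddle with negative unstable multiplier.
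\end{proposition}

It is enough to obtain the tangency and the thick pair.
Indeed, we can then transfer the tangency to a two-sided saddle and apply Lemma \ref{single}.

\subsection{Choice of the saddle}
Let $\mathcal S$ be the set of small $t$ at which the class has a generic quadratic tangency.
We are free to replace $0$ by an arbitrarily close point of $\mathcal S$.
There are two cases.
\begin{enumerate}[\rm (I)]
\item Every neighborhood of $0$ contains a point of $\mathcal S$ at which the class has a non-neutral saddle.
\item At all points of $\mathcal S$ near $0$, every saddle of the class is neutral.
\end{enumerate}
In the case (I), move to such a point.
A horseshoe with a non-neutral saddle contains infinitely many of them, for instance the orbits which spend most of their time near that saddle.
By (H3), we can therefore, in both cases, transfer the tangency to a two-sided saddle $p'$ which is non-neutral in the case (I).

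Suppose that $J<0$.
Move to a parameter given by Lemma \ref{single}\,(ii), and transfer the tangency to one of the saddles of Lemma \ref{single}\,(i).
For large $n$, this saddle is two-sided, has negative Jacobian, and is non-neutral in the case (I).
Composing the new $T_1$ with one period of this saddle changes the sign of its Jacobian.
So we can always assume that $J>0$.

In the case (II), Lemma \ref{single} now forces $J=1$.
In the case (I), we pass to the inverse maps if necessary.
Thus we may assume that, at $t=0$,
\begin{equation}\label{assume}
p'\text{ is two-sided},\quad J>0,\quad\text{and either }\lambda\sigma<1\text{ or }\lambda\sigma=J=1.
\end{equation}
Put $B=0$ if $\lambda\sigma<1$, and $B=1$ otherwise.

\subsection{Renormalization}\label{renorm}
Since $\Phi_n\to g(0,Y,t)$, there is a smooth function $Y_n(t)$ near $0$ with $(\partial_Y\Phi_n)(Y_n,Y_n,Y_n,t)=0$.
Translate the three variables $Z,Y,Y'$ by $Y_n(t)$.
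Then (\ref{Phi}) becomes
\begin{equation}\label{Phi2}
\Phi_n=\nu_n(t)+b_n(Y,t)Y^2-\lambda^nJ_n(Z,Y,t)\,Z-\sigma^{-n}e_n(Y,Y',t)\,Y'.
\end{equation}
The functions $b_n,J_n,e_n$ converge, and their limits take the values $b_0,J,1$ at the origin.
The functions $\nu_n$ converge exponentially fast to a function with a simple zero at $0$.
So $\nu_n$ vanishes at an exponentially small $t_n$.
Put
$$s_n=\sigma(t_n)^n,\qquad(Z,Y,Y')=\frac{(z,y,y')}{b_0s_n},\qquad\nu_n(t)=\frac a{b_0s_n^2}.$$
Then
\begin{equation}\label{Psi}
\Psi_n:=b_0s_n^2\Phi_n\longrightarrow a+y^2-Bz-y'.
\end{equation}
Hence the return maps converge to $H_{a,B}$ in the variables $(z,y,a)$.
The next lemma connects the renormalized dynamics with $p'$.
It is proved in the Appendix.

\begin{lemma}[Escape Lemma]\label{escape}
Let $P=(y_P,y_P)$ be a fixed point of $H_{a_*,B}$ with $2y_P>1+B$.
For large $n$ and for $a$ near $a_*$, the corresponding fixed point $P_n$ of the return map is a saddle homoclinically related to $p'$.
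\end{lemma}

\subsection{Proof of Proposition \ref{thick}}
Suppose first that $B=1$.
The saddle in Theorem \ref{known}\,(b) has $y_P=1+\sqrt{1-a_*}>1$.
Its generic tangency and its thick pair persist for the renormalized family, at some $a$ near $a_*$.
By the Escape Lemma, they belong to the class.

Suppose now that $B=0$.
Fix a horseshoe $\Lambda$ of the class at $t=0$.
There is $\tau_0>0$ with $\tau(K^u(\Lambda))>1/\tau_0$ for all small $t$.
For large $n$ and $a$ near $-2$, Theorem \ref{known}\,(a) gives a horseshoe $\Gamma$ such that $(\Lambda,\Gamma)$ satisfies (T1).
Let $P=(2,2)$.
Let $Q=(z_Q,y_Q)$ be a periodic point of $H_{-2,0}$ over $K$, and $Q_n\in\Gamma$ its continuation.
By the Escape Lemma, it remains to find $a$ near $-2$ at which $P_n$ and $Q_n$ are homoclinically related and have a generic tangency.

Local invariant manifolds of $P_n$ and $Q_n$ converge to those of the limit map.
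So do their images and preimages along orbits which avoid the critical point.
The stable manifolds of $H_{a,0}$ consist of horizontal lines.
The unstable manifold of $P$ contains the arc $y=z^2-2$, $0<z\leq2$, which crosses the line $y=y_Q$ transversely.
Hence $W^u(P_n)$ crosses $W^s(Q_n)$ transversely.

Let $y_P(a)=(1+\sqrt{1-4a})/2$.
The manifold $W^s(P_n)$ contains an arc converging to the line $y=-y_P(a)$.
The $f$-preimages of each of the points $\pm\sqrt2$ are dense in $[-2,2]$ and differ from $0$.
Hence the unstable manifold of the orbit of $Q_n$ contains two arcs near $(\pm\sqrt2,0)$ whose images both converge to $y=a+z^2$, for $z$ near $0$.
These two images are disjoint graphs, so one lies strictly above the other.
Both splitting functions converge to $a+y_P(a)+z^2$.
At $a=-2$, the function $a+y_P(a)$ vanishes and has derivative $2/3$.
So the upper graph has a generic quadratic tangency with $W^s(P_n)$ at some $a$ near $-2$.
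At this parameter, the lower graph crosses $W^s(P_n)$ transversely.
This completes the proof.\qed

\section{Proof of Theorems \ref{main_a} and \ref{main_b}}

\subsection{Outline of the proof}
Let $\mathcal W_k$ be the open subset of $\mathcal N_k$ on which the class contains a thick pair and a saddle with negative unstable multiplier.
We will prove that
\begin{equation}\label{incl}
\mathcal T_k\subset\Cl(\mathcal W_k),\qquad\mathcal N_k\subset\Cl(\mathcal T_k),\qquad\mathcal W_d\subset\Cl(\mathcal O)\ \ (d\geq2).
\end{equation}
At a point of $\mathcal O$, no non-zero vector is annihilated by all conormals, so $\mathcal O\subset\mathcal N_d$.
Hence (\ref{incl}) implies Theorem \ref{main_b}.
Theorem \ref{main_a} is the case $d=k$: property (i) follows from the definition of $\mathcal O$ with $v=\pm c'(t)$, and property (ii) holds because $\mathcal O$ is an open subset of $\Cl(\mathcal T_k)$.

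\subsection{Density of tangencies of order $k$}

\begin{lemma}\label{first}
$\mathcal T_k\subset\Cl(\mathcal W_k)$.
\end{lemma}
\begin{proof}
By Proposition \ref{split}, we may start from a parameter with a non-trivial class and $k$ independent quadratic tangencies.
Take a curve along which the last $k-1$ tangencies continue and the first unfolds generically, and apply Proposition \ref{thick} to it.
The new tangency unfolds generically along the curve, so it is independent of the other $k-1$.
We now have $k$ independent tangencies, a thick pair, and a saddle with negative unstable multiplier.

Apply Lemma \ref{persist} to the first tangency, along a curve on which the others continue.
Inside the resulting open set, apply it to the second, along a curve on which the remaining $k-2$ continue, and so on.
The conormals change arbitrarily little.
After $k$ steps, we reach an open subset of $\mathcal W_k$.
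\end{proof}

\begin{lemma}\label{second}
Every parameter with $k$ independent quadratic tangencies lies in $\Cl(\mathcal T_k)$.
\end{lemma}
\begin{proof}
Transfer the tangencies to $p$.
Suppose inductively that we have one tangency of order $j<k$ and $k-j$ quadratic ones, all independent.
Apply Lemma \ref{raise} on the submanifold along which $k-j-1$ of the quadratic ones continue.
The new tangency of order $j+1$ is generic in this submanifold, and hence independent of those $k-j-1$.
\end{proof}

\subsection{Invariant area elements}\label{area}
Let $\mathcal W'$ be the open subset of $\mathcal W_d$ on which the class has a non-neutral saddle.
Let $\mathcal W''$ be the interior of $\mathcal W_d\setminus\mathcal W'$.
Their union is dense in $\mathcal W_d$.
On $\mathcal W''$, we normalize all conormals in a consistent way.

Fix a Riemannian metric and a point $O$ of $p$.
Let $\mu\in\mathcal W''$, and let $\Lambda\supset p$ be a horseshoe of the class.
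All its periodic orbits have Jacobian $\pm1$.
By Liv\v sic's theorem \cite[Theorem 19.2.1]{KH}, there is a unique positive H\"older function $\rho$ on $\Lambda$ with
$$(\rho\circ\varphi_\mu)\,|\det D\varphi_\mu|=\rho,\qquad\rho(O)=1.$$
The H\"older bounds are locally uniform in $\mu$, so uniqueness shows that $\rho$ is continuous in $\mu$ as well.
For $z\in\Lambda$ and $x\in W^u(z)$, put
$$\rho(x)=\rho(z)\prod_{j\geq1}\frac{|\det D\varphi_\mu(\varphi_\mu^{-j}(z))|}{|\det D\varphi_\mu(\varphi_\mu^{-j}(x))|}.$$
The product converges exponentially fast.
So $\rho$ times the Riemannian area is an invariant area element $\omega$ along the unstable leaves.
It is continuous in $(z,x,\mu)$ on any fixed iterate of the local leaves.
By (H1) and uniqueness, it does not depend on $\Lambda$.

In Lemmas \ref{transfer} and \ref{persist}, the new unstable leaves are fixed iterates of local leaves through nearby points of one horseshoe.
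Therefore these lemmas change the $\omega$-normalized conormal arbitrarily little.

Moreover, Lemma \ref{combine} for $p'=p$ holds with $\omega$ in place of $|dx\wedge dy|$.
To see this, scale the coordinates so that the two area elements agree at $O$.
They then agree on $W^u_\loc(O)$, since $\det DT_0^n\to1$.
They also agree at $q_1$.
Indeed, the saddles of Lemma \ref{single}\,(i) are neutral on $\mathcal W''$, so the global map of a generic quadratic tangency has $|J|=1$.
The new tangencies tend to $q_1$ on the continuation of the same leaf, and the assertion follows.

\subsection{Antimonotonicity in every direction}

\begin{lemma}\label{third}
If $d\geq2$, then $\mathcal W_d\subset\Cl(\mathcal O)$.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be $\mathcal W'$ or $\mathcal W''$, and put $\epsilon=0$ or $\epsilon=1$ accordingly.
Call a covector \emph{admissible} at $\mu\in\mathcal W$ if it is a conormal of a generic quadratic tangency, and is $\omega$-normalized when $\mathcal W=\mathcal W''$.
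Let $D(\mu)$ be the closure of the set of admissible covectors.
It spans the dual space, because $\mathcal W\subset\mathcal N_d$.

For an open set $V$ of covectors, let $\mathcal A(V)$ be the set of $\mu\in\mathcal W$ with an admissible covector in $V$.
By Lemma \ref{persist}, $\mathcal A(V)\subset\Cl(\Int\mathcal A(V))$.
Let $V$ range over a countable base, and remove from $\mathcal W$ the boundaries of the open sets $\Int\mathcal A(V)$.
There remains a residual set $\mathcal R$ such that, for every basic $V$,
\begin{equation}\label{baire}
\mathcal R\cap\Cl(\mathcal A(V))\subset\Int\mathcal A(V).
\end{equation}
We show that $\mathcal R\subset\mathcal O$.

Fix $\mu\in\mathcal R$.
By (\ref{baire}), $D(\mu)$ contains every limit of admissible covectors at parameters tending to $\mu$.
Given two independent tangencies at $\mu$, transfer them to a non-neutral saddle if $\epsilon=0$, and to $p$ if $\epsilon=1$.
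Then apply Lemma \ref{combine}, to the inverse maps if the saddle expands area.
Passing to the limit, we obtain
\begin{equation}\label{closed}
\frac{\ell_1+t\ell_2}{\sqrt[3]{1+\epsilon t^3}}\in D(\mu)
\end{equation}
for all independent $\ell_1,\ell_2\in D(\mu)$ and all $t$ with $1+\epsilon t^3\neq0$.

Suppose that some $v\neq0$ satisfies $\ell(v)\geq0$ for all $\ell\in D(\mu)$.
Since $D(\mu)$ spans and $d\geq2$, it contains independent $\ell_1,\ell_2$ with $\ell_2(v)>0$.
If $\epsilon=0$, letting $t\to-\infty$ in (\ref{closed}) gives a contradiction.
If $\epsilon=1$, let $t\to-1$ from both sides.
The denominator in (\ref{closed}) changes sign there, so any two independent elements of $D(\mu)$ take the same value on $v$.
But $t=1$ gives an element $\ell_3$, independent of $\ell_2$, with $\ell_3(v)=2^{2/3}\ell_2(v)$.
This is again a contradiction.

Hence, for every unit vector $v$, some admissible covector is positive on $v$.
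By compactness of the sphere, there are finitely many basic sets $V_i$ with $\mu\in\mathcal A(V_i)$ such that, for every unit vector $v$, all elements of some $V_i$ are positive on $v$.
By (\ref{baire}), the intersection of the sets $\mathcal A(V_i)$ is a neighborhood of $\mu$.
Thus $\mu\in\mathcal O$.
\end{proof}

Lemmas \ref{first}, \ref{second} and \ref{third} prove (\ref{incl}), and with it Theorems \ref{main_a} and \ref{main_b}.

\section{Proof of Theorem \ref{main_c}}\label{S_henon}

\subsection{A second tangency from a modulus}
For a saddle, put $\theta=-\log\lambda/\log\sigma>0$.
The following lemma holds for any two-parameter family.

\begin{lemma}\label{modulus}
Suppose that, at $\mu=0$, a two-sided saddle has a generic quadratic homoclinic tangency whose conormal is independent of $d\theta$.
Then this saddle has two independent quadratic homoclinic tangencies at parameters arbitrarily near $0$.
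\end{lemma}
\begin{proof}
Parametrize the curve $\{\Delta=0\}$ by $t$, so that $\theta'(0)\neq0$ and $g(0,Y,t)=b(Y,t)Y^2$.
Choose graphs (\ref{graphs}) with $h_0x_1y_1>0$.
The $T_1$-image of the $i$-th unstable graph and the $j$-th stable graph have the splitting function
$$G=g\bigl(\lambda^i(x_1+o(1)),Y,t\bigr)-\sigma^{-j}(y_1+o(1)).$$
Let $i,j\to\infty$ so that $\lambda(0)^i\sigma(0)^j$ tends to some $K\in(0,\infty)$.
Put $t=\bar t/j$ and $Y=\sigma^{-j/2}\bar Y$.
Since $\lambda^i\sigma^j=\exp((j-i\theta)\log\sigma)$, we obtain
$$\sigma^jG\longrightarrow b_0\bar Y^2+Kh_0x_1e^{\kappa\bar t}-y_1,\qquad\kappa=-\frac{\theta'(0)\log\sigma(0)}{\theta(0)}\neq0,$$
where $x_1,y_1$ are evaluated at $t=0$.
The critical value of the limit has a simple zero in $\bar t$.
So a new quadratic tangency unfolds generically along the curve on which the old one continues.
The two tangencies are therefore independent.
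\end{proof}

\subsection{Independent moduli in the H\'enon family}
For a saddle of $H_{a,B}$ with period $m$, let $\chi$ be $1/m$ times the logarithm of the absolute value of its unstable multiplier.
With $w=\log|B|$, we have
$$\theta=1-w/\chi,\qquad\chi>\max\{0,w\}.$$

\begin{lemma}\label{indep}
Suppose that $B\neq0,\pm1$ and that two saddles of $H_{a,B}$ have $\chi_1\neq\chi_2$.
Then $d\theta_1\wedge d\theta_2$ does not vanish identically near $(a,B)$.
\end{lemma}
\begin{proof}
Otherwise $d(\chi_1/w)\wedge d(\chi_2/w)=0$, that is,
\begin{equation}\label{wedge}
w\,d\chi_1\wedge d\chi_2+\chi_1\,d\chi_2\wedge dw+\chi_2\,dw\wedge d\chi_1=0.
\end{equation}
We continue this identity analytically in $a$, keeping $B$ in a small complex disk.

The orbits of period $m$ are the cyclic solutions of $y_j^2+a=y_{j+1}+By_{j-1}$.
For all complex $(a,B)$ there are $2^m$ solutions, counted with multiplicity.
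With $\varepsilon=1/\sqrt{-a}$ and $u_j=\varepsilon y_j$, the equations become
$$u_j^2-1=\varepsilon(u_{j+1}+Bu_{j-1}).$$
So, for small $\varepsilon$, all solutions are simple and holomorphic in $(\varepsilon,B)$, with $u_j=\pm1+O(\varepsilon)$.
One multiplier is $\varepsilon^{-m}$ times a holomorphic function of the form $\pm2^m+O(\varepsilon)$, and the product of the two multipliers is $B^m$.
In particular, for each fixed $B\neq0$, orbits or their multipliers collide at only finitely many values of $a$.

We can therefore continue $\chi_1,\chi_2$ and (\ref{wedge}) along a path to the region of small $\varepsilon$.
There each $\chi_i$ takes one of the forms $L_i$ or $w-L_i$, where
$$L_i=\log(2/\varepsilon)+c_i+O(\varepsilon),$$
the constant $c_i$ is purely imaginary, and the remainder is holomorphic.
Put $\epsilon_i=1$ for the first form and $\epsilon_i=-1$ for the second.
One turn of $\varepsilon$ around $0$ adds to $\chi_i$ the number $\epsilon_i$ times a common non-zero constant.
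It leaves $w$ and all the differentials unchanged.
Subtracting the two resulting versions of (\ref{wedge}) gives
$$d(\epsilon_1\chi_1-\epsilon_2\chi_2)\wedge dw=0.$$
Hence $L_1-L_2$ does not depend on $\varepsilon$, and so it equals $c_1-c_2$.
Returning to the real parameter and taking real parts, we get $\chi_1=\chi_2$ or $\chi_1+\chi_2=w$.
The first equality is excluded by hypothesis, and the second by $\chi_i>\max\{0,w\}$.
\end{proof}

\subsection{Proof of Theorem \ref{main_c}}
Let $p$ be the given saddle.
By Theorem \ref{main_b}, it suffices to show that $(a_0,B_0)\in\Cl(\mathcal T_2)$.
By Lemma \ref{first}, we may work in an open subset of $\mathcal W_1$ which is arbitrarily close to $(a_0,B_0)$ and avoids $|B|=1$.
The class has a generic quadratic tangency at every point of this set.

Transfer one such tangency to a two-sided saddle $p_1$.
Then move to a nearby parameter with $\Delta>0$ and $|g_Y(0,Y^\pm,\mu)|<1$.
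Let $p_2$ be one of the saddles of Lemma \ref{single}\,(i), with $n$ so large that it is two-sided.
Its unstable multiplier is smaller than $\sigma^n$ in absolute value, while $T_1T_0^n$ is a higher iterate than $T_0^n$.
Hence $\chi_2<\chi_1$.

By Lemma \ref{indep}, $d\theta_1$ and $d\theta_2$ are independent at some nearby parameter.
Take a generic quadratic tangency there.
Its conormal is independent of $d\theta_i$ for some $i$.
Transfer it to $p_i$, and apply Lemmas \ref{modulus} and \ref{second}.
This gives points of $\mathcal T_2$ arbitrarily near $(a_0,B_0)$.\qed

\appendix

\section{Proof of the Escape Lemma}

We keep the notation of Subsection \ref{renorm}.
The idea is to follow one unstable and one stable separatrix of $P_n$ far beyond the compact sets on which (\ref{Psi}) holds, until they reach a size independent of $n$.

Fix a small $\delta>0$.
Consider the cube $|Z|,|Y|,|Y'|\leq\delta$, that is, $|z|,|y|,|y'|\leq L_n=\delta|b_0|s_n$.
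Put $B_n=J\,(\lambda\sigma)(t_n)^n$, so that $B_n>0$ and $B_n\to B$.
Differentiating (\ref{Phi2}), we obtain on the whole cube, for large $n$,
$$\partial_{y'}\Psi_n=-1+O(\delta),\qquad\partial_z\Psi_n=-B_n(1+O(\delta)),\qquad\partial_y\Psi_n=2y(1+O(\delta))+O(\delta).$$
Write $P_n=(\bar y,\bar y)$.
Since $2y_P>1+B$, we can choose $\delta$ and $\vartheta>1$ so that, for large $n$ and $a$ near $a_*$,
\begin{equation}\label{dom}
\partial_{y'}\Psi_n<0,\qquad\partial_z\Psi_n<0,\qquad\partial_y\Psi_n\geq\vartheta\bigl(|\partial_z\Psi_n|+|\partial_{y'}\Psi_n|\bigr)
\end{equation}
on the part $y\geq\bar y$ of the cube.
The multipliers $\xi$ of $P_n$ solve $\partial_{y'}\Psi_n\,\xi^2+\partial_y\Psi_n\,\xi+\partial_z\Psi_n=0$, with eigenvectors $(1,\xi)$.
By (\ref{dom}), one of them lies in $(0,1)$ and the other in $(1,\infty)$.

Suppose that $W^u(P_n)$ contains a graph $z=\phi(y)$ over $[\bar y,L]$, with $\phi(\bar y)=\bar y$ and $|\phi'|\leq1$.
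This is true for $L$ slightly larger than $\bar y$.
The image of the graph is the curve $(y,y'(y))$ defined by $\Psi_n(\phi(y),y,y')=0$.
By (\ref{dom}), $dy'/dy\geq\vartheta$ as long as we stay in the cube.
So the image contains a graph of the same kind over
$$\bigl[\bar y,\ \min\{L_n,\ \bar y+\vartheta(L-\bar y)\}\bigr].$$
By induction, $W^u(P_n)$ contains such a graph over $[\bar y,L_n]$.
The conditions (\ref{dom}) are symmetric in $z$ and $y'$.
The same argument, applied to preimages, shows that $W^s(P_n)$ contains a graph $y=\psi(z)$ over $[\bar y,L_n]$ with $|\psi'|\leq1$.

We now return to the original coordinates and let $n\to\infty$.
By (\ref{strip}), the $T_0^n$-image of the first graph converges in the $C^1$ topology to a segment of $W^u_\loc(O)$ with end point $q'$.
The second graph converges in the same sense to a segment of $W^s_\loc(O)$ with end point $q$.
Both segments have positive length.

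At $t=0$, each of these segments contains transverse homoclinic points of $p'$ in its interior.
Indeed, $p'$ is two-sided, so we can take stable graphs (\ref{graphs}) with $b_0y_1>0$.
For large $m$, the equation $g(0,Y,0)=\sigma^{-m}(y_1+o(1))$ has two simple roots $Y\approx\pm\sqrt{\sigma^{-m}y_1/b_0}$.
These give transverse homoclinic points on both sides of $q'$, arbitrarily close to it.
Similarly, unstable graphs (\ref{graphs}) with $b_0h_0x_1<0$ give such points on both sides of $q$.

Fix one of these points in each segment.
The two transverse crossings persist for large $n$.
Hence $W^u(P_n)$ crosses $W^s(p')$ transversely, and $W^s(P_n)$ crosses $W^u(p')$ transversely.\qed

\end{document}
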